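# The sharp range of the Hajłasz characterization of matrix-weighted Besov and Triebel–Lizorkin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be a matrix $A_{p,\infty}$ weight on a space of homogeneous type. We give a necessary and sufficient condition for the $W$-weighted Besov and Triebel–Lizorkin spaces to coincide with the corresponding Hajłasz spaces. For logarithmic smoothness of order $s$ the condition is $s>\sigma(W)$, where $\sigma(W)$ is the growth exponent of an explicit averaging operator. The identity fails at the endpoint. No lower bound or reverse doubling condition is imposed on the measure.

## 1. Introduction

### 1.1 Previous results

Let $D$ be the doubling dimension of the measure, and let $s>0$ be smaller than the regularity of the Littlewood–Paley kernels.

- Koskela, Yang and Zhou [KYZ] characterized the unweighted spaces $\dot B^s_{p,q}$ and $\dot F^s_{p,q}$ by Hajłasz gradient sequences, on $\mathbb R^D$ and on reverse doubling spaces. They assumed $p>D/(D+s)$, and also $q>D/(D+s)$ for $\dot F^s_{p,q}$.
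- Alvarado, Wang, Yang and Yuan [AWYY, Theorem 2.16] replaced reverse doubling by the lower bound $\mu(B(x,r))\gtrsim r^D$.
- Li, Yang and Yuan [LYY, §4.2] proved $\dot N^{s,b}_{p,q}(W)=\dot B^{s,b}_{p,q}(W)$ for matrix weights and logarithmic smoothness. They assumed the same lower bound, $W\in A_p$, and $p>D/(D+s)$. They suggested that a Triebel–Lizorkin analogue might hold.

To my knowledge these are the strongest results of this kind, and all give sufficient conditions. For related necessary conditions in unweighted Euclidean space, see [CS].

### 1.2 Setting

As in [LYY], $d$ is a quasi-metric on $X$, with triangle constant $K$. The measure $\mu$ is Borel regular, has no atoms, and satisfies
$$0<\mu(B(x,\lambda r))\le C\lambda^D\mu(B(x,r))<\infty\qquad(\lambda\ge1).$$
Let $(\Delta_k)_{k\in\mathbb Z}$ be any exp-ATI of Hölder exponent $\theta\in(0,1)$ [HLYY, Definition 2.7]. Its existence forces $\mu(X)=\infty$. Fix $\beta,\gamma\in(0,\theta)$. A *distribution* is a continuous linear map from the test space $\mathring{\mathcal G}^\theta_0(\beta,\gamma)$ to $\mathbb C^m$. Section 2 lists what we use about these objects.

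Let $\mathcal Q_k$ be the nested dyadic partitions of [HK], with parameter $\delta\le(12K^3)^{-1}$. A cube $Q$ remembers its generation $k=k_Q$, and $B(z_Q,c_1\delta^k)\subset Q\subset B(z_Q,C_1\delta^k)$. For $x\in Q$ put $B_k(x)=B(z_Q,2K(C_1+K)\delta^k)$. Then
$$Q\cup B(x,2K\delta^k)\subset B_k(x)\subset B_{k-1}(x).$$
We write $f_E=\operatorname{avg}_E f$ for averages, and $E_k$ for averaging over the cubes of $\mathcal Q_k$.

**Weights.** We use $|\cdot|$ for both vector and operator norms. Note that $|AB|=|BA|$ for Hermitian $A,B$. Let $0<p<\infty$. Let $W$ be an a.e. positive definite $m\times m$ matrix function, integrable on balls, and put $V=W^{1/p}$. Each bounded set $E$ of positive measure has a positive definite *reducing operator* $A_E$, satisfying
$$|A_Ev|^p\approx\operatorname{avg}_E|Vv|^p$$
for all vectors $v$, and hence for all matrices $v$. Put $A_k(x)=A_Q$ for $x\in Q\in\mathcal Q_k$.

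We assume throughout that $W\in A_{p,\infty}$ [Vo, BHYY], that is,
$$\sup_{B\text{ ball}}\operatorname{avg}_B\log^+|A_BV^{-1}|<\infty.\tag{1.1}$$
Using $\log$ instead of $\log^+$ gives the same class, since $|A_BV^{-1}|^{-1}\le|VA_B^{-1}|$. For $m=1$ this class is $A_\infty$.

Put $p'=\infty$ if $p\le1$. The stronger condition $W\in A_p$ says that $|A_BV^{-1}|$ is bounded in $L^{p'}(B,\mu/\mu(B))$, uniformly in $B$.

**Smoothness.** Let $L:(0,\infty)\to(0,\infty)$ satisfy, for some $0<s_0\le s_1<\beta\wedge\gamma$,
$$(t/r)^{s_1}\lesssim L(t)/L(r)\lesssim(t/r)^{s_0}\qquad(0<t\le r).\tag{1.2}$$
For $0<s<\beta\wedge\gamma$ and $b\in\mathbb R^2$, this includes the functions of [LYY],
$$L_{s,b}(t)=t^s(1+|\log_\delta(1\wedge t)|)^{-b_+}(1+|\log_\delta(1\vee t)|)^{-b_-}.$$

**Spaces.** Let $0<q\le\infty$. For a sequence $h=(h_k)_{k\in\mathbb Z}$ of nonnegative functions, let $\|h\|$ be the quasi-norm of $(h_k/L(\delta^k))_k$ in
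$$\ell^q(L^p)\quad\text{(case B)}\qquad\text{or}\qquad L^p(\ell^q)\quad\text{(case F)}.$$
The Besov or Triebel–Lizorkin space $\mathsf A$ consists of the distributions with
$$\|f\|_{\mathsf A}=\|(|V\Delta_kf|)_k\|<\infty.$$
Following [LYY], a sequence of measurable $g_k:X\to\mathbb C^m$ is a *gradient* of a measurable $f:X\to\mathbb C^m$ if
$$|A_k(x)(f(x)-f(y))|\le L(d(x,y))\big(|A_k(x)g_k(x)|+|A_k(x)g_k(y)|\big)$$
for all $k$ and all $x,y$ outside a null set with $\delta^{k+1}\le d(x,y)<\delta^k$. The Hajłasz space $\mathsf H$ is defined by
$$\|f\|_{\mathsf H}=\inf_g\|(L(\delta^k)|Vg_k|)_k\|<\infty.$$
For $L=L_{s,b}$, the pair $(\mathsf H,\mathsf A)$ in case B is the pair $(\dot N^{s,b}_{p,q}(W),\dot B^{s,b}_{p,q}(W))$ of [LYY]. In case F we write $(\dot M^{s,b}_{p,q}(W),\dot F^{s,b}_{p,q}(W))$.

By $\mathsf H=\mathsf A$ we mean that integration against test functions is a bijection from $\mathsf H$ modulo constants onto $\mathsf A$, with equivalent quasi-norms.

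### 1.3 Results

Call $h$ *adapted* if each $h_k$ is nonnegative and constant on the cubes of $\mathcal Q_k$. For $n\ge0$ define
$$(T_nh)_k=E_k\big(|A_kA_{k+n}^{-1}|\,h_{k+n}\big),\qquad \tau_n=\sup\{\|T_nh\|:h\text{ adapted},\ \|h\|\le1\}.$$
For $f$ integrable on balls, define the adapted sequence
$$(\Omega f)_k(x)=\operatorname{avg}_{y\in B_k(x)}|A_k(x)(f(y)-f_{B_k(x)})|.$$

**Theorem 1.** *Let $0<p<\infty$, $0<q\le\infty$ and $W\in A_{p,\infty}$, and let $L$ satisfy (1.2). In each of the cases B and F, the following are equivalent.*

*(a) $\tau_n<1$ for some $n\ge1$.*

*(b) $\mathsf H=\mathsf A$.*

*(c) $\|f\|_{\mathsf A}\lesssim\|f\|_{\mathsf H}$ for all $\theta$-Hölder functions $f$ with bounded support.*

*If they hold, then $\|f\|_{\mathsf H}\approx\|f\|_{\mathsf A}\approx\|\Omega f\|$.*

Let $\kappa_n$ be defined like $\tau_n$, but with $L\equiv1$, and put
$$\sigma(W)=\lim_{n\to\infty}\frac{\log\kappa_n}{n\log(1/\delta)}.$$
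We write $\sigma^B_p(W)$ and $\sigma^F_{p,q}(W)$ for this number in the two cases.

**Theorem 2.** *Let $W\in A_{p,\infty}$, $0<s<\beta\wedge\gamma$ and $b\in\mathbb R^2$. The limit above exists, and*
$$\dot N^{s,b}_{p,q}(W)=\dot B^{s,b}_{p,q}(W)\iff s>\sigma^B_p(W),$$
$$\dot M^{s,b}_{p,q}(W)=\dot F^{s,b}_{p,q}(W)\iff s>\sigma^F_{p,q}(W).$$
*In case B,*
$$\kappa_n=\sup_Q\bigg\|\Big(\Big(\frac{\mu(P)}{\mu(Q)}\Big)^{1-1/p}|A_QA_P^{-1}|\Big)_{P\in\mathcal Q_{k_Q+n},\,P\subset Q}\bigg\|_{\ell^{p'}}.\tag{1.3}$$
*If $W\in A_p$, then*
$$\sigma_p^B(W)\le D\Big(\frac1{\min\{1,p\}}-1\Big),\qquad\sigma^F_{p,q}(W)\le D\Big(\frac1{\min\{1,p,q\}}-1\Big).\tag{1.4}$$

By (1.4), Theorem 2 contains the main theorem of [LYY]. It goes beyond it in four ways.

1. The lower bound on $\mu$ is removed. For $p<\infty$ this also improves the unweighted theorem of [AWYY].
2. The class $A_p$ is replaced by $A_{p,\infty}$.
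3. The condition $p>D/(D+s)$ is replaced by a necessary and sufficient one. The new range can be larger even for $A_p$ weights (Section 6).
4. The Triebel–Lizorkin analogue is proved, also with its exact range.

We do not treat $p=\infty$ or $s\ge\theta$.

**Sources of ideas.** Lemma 3.1 adapts a stopping-time argument of Goldberg [Go]. Lemma 3.2 is a version of the theorem of Nazarov presented in [FR]. The choice of good points in Section 4 is related to the use of medians in [GKZ] and to the treatment of $A_{p,\infty}$ weights in [BHYY2]. The last step of Section 5 is a Perron–Datko type argument: a bounded Neumann series forces exponential decay. No result of [LYY] is used.

## 2. Preliminaries

Fix $\rho\in(0,\min\{1,p,q\})$ and $\alpha\in(s_1,\beta\wedge\gamma)$.

**Sequences.** The functional $\|\cdot\|^\rho$ is countably subadditive. By (1.2), for $n\ge0$,
$$\|(h_{k+n})_k\|\lesssim\delta^{ns_0}\|h\|,\qquad\|(h_{k-n})_k\|\lesssim\delta^{-ns_1}\|h\|.$$
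Hence
$$\|Jh\|\lesssim\|h\|,\qquad\text{where }(Jh)_k=\sum_j\min\{1,\delta^{(k-j)\alpha}\}h_j.\tag{2.1}$$

Let $\mathcal Mg=(M_{HL}|g|^\rho)^{1/\rho}$, where $M_{HL}$ is the Hardy–Littlewood maximal operator. The scalar and Fefferman–Stein maximal inequalities [GLY] give $\|(\mathcal Mh_k)_k\|\lesssim\|h\|$. On $Q\in\mathcal Q_k$ put $h_k^*=\inf_Q\mathcal Mh_k$. Then $h^*$ is adapted and $\|h^*\|\lesssim\|h\|$. By doubling,
$$(E_kh_k^\rho)^{1/\rho}(y)\lesssim(1+\delta^{-k}d(x,y))^{D/\rho}h_k^*(x).\tag{2.2}$$
For adapted $h$ the left side equals $h_k(y)$.

**Kernels.** For $N>0$ let $G_k^N$ be the integral operator with kernel
$$G_k^N(x,y)=\mu(B(x,\delta^k+d(x,y)))^{-1}(1+\delta^{-k}d(x,y))^{-N}.$$
This kernel is symmetric up to constants and has integral $\lesssim1$. It changes by a bounded factor when $x$ or $y$ moves by $O(\delta^k)$, or $k$ by $O(1)$. For $g\ge0$ and $j\ge k$,
$$G_k^Ng(x)\lesssim\sum_{i\le k}\delta^{(k-i)N}\operatorname{avg}_{B_i(x)}g,\tag{2.3}$$
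$$G_j^N(x,y)\lesssim\delta^{(j-k)N}G_k^N(x,y)\ \text{ if }d(x,y)\gtrsim\delta^k,\qquad G_k^NG_j^Ng\lesssim G_k^Ng.\tag{2.4}$$
For (2.3), split $X$ into annuli. For the last bound, use that any intermediate point is at distance at least $d(x,y)/(2K)$ from $x$ or from $y$. Telescoping the averages in (2.3) gives
$$G_k^\gamma\big(|f-f_{B_k(x)}|\big)(x)\lesssim\sum_{i\le k}\delta^{(k-i)\gamma}\operatorname{avg}_{B_i(x)}|f-f_{B_i(x)}|.\tag{2.5}$$

**The exp-ATI.** The kernels $\Delta_k(x,y)$ have integral zero in each variable. We have $\sum_k\Delta_kg=g$ in $L^2$, unconditionally by the Cotlar–Stein lemma. For every $N$,
$$\begin{aligned}|\Delta_k(x,y)|&\lesssim G_k^N(x,y),\\ |\Delta_k(x,y)-\Delta_k(x',y)|&\lesssim(\delta^{-k}d(x,x'))^\theta\big(G_k^N(x,y)+G_k^N(x',y)\big).\end{aligned}\tag{2.6}$$
A test function has integral zero and, for any fixed $x_0$, is bounded by a constant times its norm times $G_0^\gamma(x_0,\cdot)$. The functions $\Delta_k(x,\cdot)$ are test functions. So are all $\theta$-Hölder functions with bounded support and integral zero.

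We use the discrete Calderón formula [HLYY, Theorem 5.11], also restated in [AWYY, §3]. After a shift of the index it gives the following.

**Calderón formula.** *There is $j_0\in\mathbb N$ such that, for every choice of points $y_P\in P$, there are functions $\psi_P$ for which every distribution satisfies*
$$f=\sum_j\sum_{P\in\mathcal Q_j}\mu(P)\,\Delta_{j-j_0}f(y_P)\,\psi_P\tag{2.7}$$
*in the sense of distributions. For $P\in\mathcal Q_j$, with constants independent of the chosen points,*
$$\begin{aligned}|\psi_P(x)|&\lesssim G_j^\gamma(x,y_P),\\ |\psi_P(x)-\psi_P(x')|&\lesssim(\delta^{-j}d(x,x'))^\beta\big(G_j^\gamma(x,y_P)+G_j^\gamma(x',y_P)\big).\end{aligned}$$

Put $S_k=\sum_{j\le k}\Delta_j=I-\sum_{j>k}\Delta_j$ on $L^2$.

**Lemma 2.1.** *Let $g$ be bounded with bounded support. Then $S_kg$ has a $\theta$-Hölder representative, with constant $\lesssim\delta^{-k\theta}\|g\|_\infty$. For $N\ge1$ and $d(x,x')<\delta^k$,*
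$$|S_kg(x)-S_kg(x')|\lesssim(\delta^{-k}d(x,x'))^\theta G_k^N|g|(x).$$

*Proof.* By (2.6), the partial sums of $\sum_{j\le k}\Delta_jg$ are uniformly Hölder with the stated constant. They converge in $L^2$, hence everywhere.

Split $g=g_1+g_2$, where $g_1=g1_{B(x,4K^2\delta^k)}$. For $j\le k$ and $y$ in this ball, $G_j^N(x,y)+G_j^N(x',y)\lesssim G_k^N(x,y)$. Summing (2.6) over $j\le k$ proves the estimate for $g_1$.

On $B(x,2K\delta^k)$ we have $S_kg_2=-\sum_{j>k}\Delta_jg_2$ a.e. By (2.4) and (2.6), this series converges uniformly there, with Hölder constant at most
$$C\delta^{-k\theta}\sum_{j>k}\delta^{(j-k)(N-\theta)}G_k^N|g|(x).$$
The ball contains $B(x',\delta^k)$, so by continuity the identity holds at $x$ and $x'$. ∎

**Lemma 2.2.** *For each ball $B(z,r)$ there is a function $\phi$ with $1_{B(z,r/(8K^3))}\le\phi\le1_{B(z,r)}$ and $\theta$-Hölder constant $\lesssim r^{-\theta}$.*

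*Proof.* Let $E=B(z,r/(2K))$ and $r'=r/(8K^3)$. Suppose that $x\in B(z,r')$ or $x\notin B(z,r)$. For every $x'\in B(x,r')$, the function $1_E$ equals $1_E(x)$ on $B(x',r')$. By cancellation, for a.e. such $x'$,
$$|S_k1_E(x')-1_E(x)|\le\sum_{j>k}\int_{d(x',y)\ge r'}|\Delta_j(x',y)|\,d\mu(y)\le C\delta^k/r.$$
By continuity this holds at $x'=x$. Choose $k$ with $\delta^k\approx r$ and $C\delta^k/r\le1/4$. Let $\phi$ be $2\operatorname{Re}S_k1_E-\frac12$, truncated to $[0,1]$. ∎

## 3. The weight

For bounded sets $E,F$ of positive measure,
$$|A_EA_F^{-1}|^p\lesssim\operatorname{avg}_E|VA_F^{-1}|^p,\qquad\log|A_FA_E^{-1}|\le C+\operatorname{avg}_E\log^+|A_FV^{-1}|.\tag{3.1}$$
The first bound is the definition of $A_E$. For the second, take logarithms in $|A_FA_E^{-1}|\le|A_FV^{-1}||VA_E^{-1}|$, average over $E$, and use Jensen's inequality.

Call $A,A'$ *comparable* if $|Av|\approx|A'v|$ for all $v$. By (1.1) and (3.1), $A_E$ and $A_B$ are comparable whenever $E$ lies in a ball $B$ and $\mu(E)\gtrsim\mu(B)$. Thus (1.1) also holds for cubes. Moreover, $A_k(x)$ and $A_j(y)$ are comparable when $|j-k|\lesssim1$ and $d(x,y)\lesssim\delta^k$. Chaining through the balls $B(x,2^i\delta^k)$ and $B(y,2^i\delta^k)$ gives an $N_0>0$ with
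$$|A_k(x)A_k(y)^{-1}|\lesssim(1+\delta^{-k}d(x,y))^{N_0}.\tag{3.2}$$

Define
$$\Gamma_k=|VA_k^{-1}|+\sup_{j\ge k}|A_jA_k^{-1}|,\qquad\Gamma_k'=|A_kV^{-1}|+\sup_{j\ge k}|A_kA_j^{-1}|,\qquad\Theta_k=\Gamma_k+\Gamma_k'.$$

**Lemma 3.1.** *The following hold uniformly in $k$ and $Q\in\mathcal Q_k$.*

*(i) $\Theta_k<\infty$ a.e., and there is $M$ with $\mu(Q\cap\{\Theta_k>M\})\le\mu(Q)/2$.*

*(ii) For some $t>p$, $\operatorname{avg}_Q\sup_{j\ge k}\Gamma_j^t\lesssim1$.*

*(iii) Let $W\in A_p$. If $p\le1$, then $\Gamma_k'\lesssim1$ a.e. If $p>1$, then $\operatorname{avg}_Q\sup_{j\ge k}(\Gamma_j')^{p'}\lesssim1$.*

*Proof.* By (3.1) and Lebesgue differentiation, a.e. on $Q$,
$$\Gamma_k^p\lesssim\sup_{j\ge k}E_j|VA_Q^{-1}|^p,\qquad\log\Gamma_k'\le C+\sup_{j\ge k}E_j\log^+|A_QV^{-1}|.\tag{3.3}$$
The weak type $(1,1)$ of the dyadic maximal operator gives (i).

Let $\varphi=|Vv|^p$ for a vector $v$. By (i), $\varphi\ge c\varphi_P$ on at least half of every cube $P$. For $\lambda>\varphi_Q$, the Calderón–Zygmund decomposition therefore gives
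$$\int_{Q\cap\{\varphi>\lambda\}}\varphi\,d\mu\lesssim\lambda\,\mu(Q\cap\{\varphi>c\lambda\}).$$
As in [CF], multiplying by $\lambda^{\epsilon-1}$ and integrating yields the reverse Hölder inequality $\operatorname{avg}_Q\varphi^{1+\epsilon}\lesssim\varphi_Q^{1+\epsilon}$ for small $\epsilon>0$, uniformly in $v$ and $Q$.

Apply this to the columns of $A_Q^{-1}$, and put $t=p(1+\epsilon)$. By (3.3) and Doob's inequality, $\operatorname{avg}_Q\Gamma_k^t\lesssim1$.

By (3.3) and Jensen's inequality, $\Gamma_k'\lesssim\sup_{j\ge k}E_j(1+|A_QV^{-1}|)$ on $Q$. If $W\in A_p$, this gives $\Gamma_k'\lesssim1$ for $p\le1$, and $\operatorname{avg}_Q(\Gamma_k')^{p'}\lesssim1$ for $p>1$.

It remains to insert the suprema over $j$. The stopping children of a cube $S$ are its first descendants $P$ with $|A_PA_S^{-1}|+|A_SA_P^{-1}|>M$. By (i), their total measure is at most $\mu(S)/2$. Iterating from $Q$ gives a family $\mathcal S$ with $\sum_{S\in\mathcal S}\mu(S)\le2\mu(Q)$.

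Let $R$ be a descendant of $Q$, and let $S$ be its closest ancestor in $\mathcal S$, possibly $R$ itself. On $R$ we have $\Gamma_{k_R}\le M\Gamma_{k_S}$ and $\Gamma'_{k_R}\le M\Gamma'_{k_S}$. Hence
$$\int_Q\sup_{j\ge k}\Gamma_j^t\,d\mu\le M^t\sum_{S\in\mathcal S}\int_S\Gamma_{k_S}^t\,d\mu\lesssim\mu(Q).$$
The same argument applies to $\Gamma'$ in (iii). ∎

**Lemma 3.2.** *Let $0<p_1<t<\infty$ and $0<q_1\le\infty$. Suppose $\zeta_k\ge0$ and $\operatorname{avg}_Q\sup_{j\ge k_Q}\zeta_j^t\lesssim1$ for all cubes $Q$. Then $h\mapsto(\zeta_kh_k)_k$, restricted to adapted sequences, is bounded in $\ell^{q_1}(L^{p_1})$ and in $L^{p_1}(\ell^{q_1})$.*

*Proof.* The first case is Hölder's inequality on each cube.

For the second, we may assume that only finitely many $h_k$ are nonzero. Put
$$H_k=\|(h_j)_{j\le k}\|_{\ell^{q_1}},\qquad O_i=\{\sup_kH_k>2^i\},\qquad Z_i=\sup_k\zeta_k1_{\{H_k>2^i\}}.$$
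The set $O_i$ is a disjoint union of cubes $Q$ on which $k_Q$ is the first index with $H_k>2^i$. Hence $\int Z_i^t\,d\mu\lesssim\mu(O_i)$. Grouping the indices $k$ according to $2^i<H_k\le2^{i+1}$ gives
$$Z:=\|(\zeta_kh_k)_k\|_{\ell^{q_1}}\le\|(2^{i+1}Z_i)_i\|_{\ell^{q_1}}.$$
Choose $\epsilon>0$ with $(1-\epsilon)t>p_1$. Outside $O_l$ we have $Z\lesssim\sup_{i<l}2^{i+\epsilon(l-i)}Z_i$. Therefore
$$\mu\{Z>2^l\}\lesssim\sum_{i\le l}2^{-(l-i)(1-\epsilon)t}\mu(O_i).$$
Multiply by $2^{lp_1}$ and sum over $l$. ∎

Write $\Gamma h=(\Gamma_kh_k)_k$. The two lemmas and (2.1) give
$$\|J(\Gamma h)\|\lesssim\|h\|\qquad\text{for adapted }h.\tag{3.4}$$

## 4. Sufficiency

Put $w_k=|A_kV^{-1}|$. The first two lemmas do not use (a).

**Lemma 4.1.** *Suppose $u_k\ge0$ and*
$$|A_k(x)(f(x)-f(y))|\le w_k(x)u_k(x)+w_k(y)u_k(y)$$
*for all $k$ and all $x,y$ outside a null set with $d(x,y)<\delta^k$. Then $\|f\|_{\mathsf H}\lesssim\|u\|$.*

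*Proof.* Let $e_k(x)$ be the first standard basis vector $e$ that maximizes $|A_k(x)V(x)^{-1}e|$. Put $g_k=L(\delta^k)^{-1}u_kV^{-1}e_k$. Then $L(\delta^k)|Vg_k|=u_k$ and $L(\delta^k)|A_kg_k|\ge m^{-1/2}w_ku_k$. Since $A_k(x)$ and $A_k(y)$ are comparable, a constant multiple of $(g_k)$ is a gradient of $f$. ∎

**Lemma 4.2.** *If $f$ is integrable on balls and $\|\Omega f\|<\infty$, then $f$ defines a distribution, and $\|f\|_{\mathsf H}+\|f\|_{\mathsf A}\lesssim\|\Omega f\|$.*

*Proof.* Let $u=J(\Gamma\Omega f)$. By (3.4), $\|u\|\lesssim\|\Omega f\|$.

Let $x,y$ be Lebesgue points with $d(x,y)<\delta^k$. The ball $B=B(x,\delta^k)$ lies in $B_k(x)\cap B_k(y)$. For $z\in\{x,y\}$, telescoping gives
$$|V(z)(f(z)-f_B)|\lesssim\sum_{j\ge k}\Gamma_j(z)(\Omega f)_j(z)\le u_k(z).$$
Since $|A_k(x)V(z)^{-1}|\lesssim w_k(z)$, Lemma 4.1 gives $\|f\|_{\mathsf H}\lesssim\|u\|$.

Applying (2.5) to the function $V(x)f(\cdot)$ gives
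$$G_k^\gamma\big(|V(x)(f-f_{B_k(x)})|\big)(x)\lesssim u_k(x).$$
The right side is finite a.e., so $f$ defines a distribution. Cancellation and (2.6) then give $|V\Delta_kf|\lesssim u_k$. ∎

For adapted $h$ we have $T_{n+n'}h\le T_nT_{n'}h$, so $\tau_{n+n'}\le\tau_n\tau_{n'}$. Also $(T_1h)_k\lesssim h^*_{k+1}$, so $\tau_1<\infty$.

**Assume (a) for the rest of this section.** Then $\tau_n$ decays geometrically. For adapted $h$ define the adapted sequence
$$(Yh)_k(x)=\sum_{j\ge k}\operatorname{avg}_{B_k(x)}\big(|A_kA_j^{-1}|h_j\big).$$
Covering $B_k(x)$ by cubes of generation $k$ and using (2.2) gives $Yh\lesssim(\sum_{n\ge0}T_nh)^*$. Hence
$$\|Yh\|\lesssim\|h\|.\tag{4.1}$$

**Lemma 4.3 (Poincaré inequality).** *Every $f\in\mathsf H$ is integrable on balls, and $\|\Omega f\|\lesssim\|f\|_{\mathsf H}$.*

*Proof.* Fix $n_0\in\mathbb N$ such that the union of the cubes of $\mathcal Q_k$ meeting $B_k(z)$ always has diameter less than $\delta^{k-n_0}$. Let $(g_k)$ be a gradient of $f$ with finite quasi-norm, and put
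$$u_k=\sum_{j\ge k-n_0-1}L(\delta^j)|Vg_j|,\qquad h=u^*.$$
Then $\|h\|\lesssim\|u\|\lesssim\|(L(\delta^k)|Vg_k|)_k\|$.

For $j\ge k-n_0$ we have $|A_kA_j^{-1}|\lesssim\Theta_k$ and $|A_jV^{-1}|\lesssim\Theta_k^2$. Let $x,y$ lie outside the exceptional null set, with $d(x,y)<\delta^{k-n_0}$. The gradient inequality at the scale of $d(x,y)$ gives
$$|A_k(x)(f(x)-f(y))|\lesssim\Theta_k(x)\big(\Theta_k(x)^2u_{k+1}(x)+\Theta_k(y)^2u_{k+1}(y)\big).\tag{4.2}$$

By Lemma 3.1(i) and Chebyshev's inequality, each $Q\in\mathcal Q_k$ contains a non-exceptional point $x_Q$ with
$$\Theta_k(x_Q)\le M,\qquad u_k(x_Q)^\rho\le4\operatorname{avg}_Qu_k^\rho.$$
Let $f_k=f(x_Q)$ on $Q$. Note that $\Theta_k\lesssim\Theta_{k+1}$ and $u_{k+1}\le u_k$. So (4.2) and (2.2) give
$$|A_k(f_{k+1}-f_k)|\lesssim h_k+h_{k+1},\qquad|A_k(z)(f_k(y)-f_k(z))|\lesssim h_k(z)\quad(y\in B_k(z)).\tag{4.3}$$

Next, $f_k\to f$ a.e. as $k\to\infty$. Indeed, for $k\ge0$ we have $\Theta_k\lesssim\Theta_0^2$ and $|A_0A_k^{-1}|\le\Theta_0$. Thus (4.2) gives
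$$|A_0(f-f_k)|\lesssim\Theta_0^7(u_k+h_k).$$
The right side tends to zero a.e., because $\sum_{k\ge0}\int(u_k+h_k)^p\,d\mu\lesssim\|u\|^p\sum_{k\ge0}L(\delta^k)^p<\infty$.

Telescoping (4.3), we obtain for a.e. $y\in B_k(z)$
$$|A_k(z)(f(y)-f_k(z))|\lesssim h_k(z)+\sum_{j\ge k}|A_k(y)A_j(y)^{-1}|h_j(y).$$
Average over $B_k(z)$. By (4.1) the result is finite, so $f$ is integrable on balls. Also $\Omega f\lesssim h+Yh$, and (4.1) completes the proof. ∎

**Lemma 4.4.** *Every $f\in\mathsf A$ is represented by a function $\tilde f$ with $\|\Omega\tilde f\|\lesssim\|f\|_{\mathsf A}$.*

*Proof.* For $P\in\mathcal Q_j$ choose $y_P\in P$ with
$$\Theta_j(y_P)\le M,\qquad|V\Delta_{j-j_0}f|^\rho(y_P)\le4\operatorname{avg}_P|V\Delta_{j-j_0}f|^\rho.$$
Put $v_j=\Delta_{j-j_0}f(y_P)$ on $P$, and $h_j=|A_jv_j|$. Then $h$ is adapted and $h_j\lesssim\mathcal M(|V\Delta_{j-j_0}f|)$. Hence $\|h\|\lesssim\|f\|_{\mathsf A}$.

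Let $F_j$ be the inner sum in (2.7) for these points, and let $A$ be any constant matrix. The bounds on $\psi_P$ and (2.4) give $|AF_j|\lesssim G_j^\gamma|Av_j|$ and
$$\operatorname{avg}_{B_k(x)}|A(F_j-(F_j)_{B_k(x)})|\lesssim\begin{cases}G_k^\gamma|Av_j|(x),&j\ge k,\\ \delta^{(k-j)\beta}G_j^\gamma|Av_j|(x),&j<k.\end{cases}$$
By (2.3), the sum over $j$ of the right sides is at most a constant times
$$\sum_{i\le k}\delta^{(k-i)\alpha}\sum_{j\ge i}\operatorname{avg}_{B_i(x)}|Av_j|\lesssim\sum_{i\le k}\delta^{(k-i)\alpha}|AA_i(x)^{-1}|(Yh)_i(x).$$
For $A=A_k(x)$ the last sum is at most $(J(\Gamma Yh))_k(x)$. By (3.4) and (4.1), $\|J(\Gamma Yh)\|\lesssim\|h\|$.

In particular, $G_j^\gamma|v_j|$ is finite a.e., and therefore bounded on balls. So the series defining $F_j$ converges absolutely, which justifies the estimates above. By (2.4) it may also be integrated termwise against test functions.

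Put $a=\sum_j\Omega F_j$. We have shown that this adapted sequence satisfies $\|a\|\lesssim\|f\|_{\mathsf A}$. Choose $x_0$ with $(J(\Gamma a))_0(x_0)<\infty$. By (2.5), applied to $A_0(x_0)F_j$, the series
$$\tilde f=\sum_j\big(F_j-(F_j)_{B_0(x_0)}\big)$$
converges absolutely in $L^1(G_0^\gamma(x_0,\cdot)\,d\mu)$. Test functions have integral zero, so $\tilde f$ represents $f$ by (2.7). Finally, $\Omega\tilde f\le a$. ∎

**Proof that (a) implies (b).** A function that represents the zero distribution is a.e. constant. To see this, test it against differences of normalized bumps from Lemma 2.2 that shrink to two Lebesgue points. Lemmas 4.2–4.4 now give (b), together with $\|f\|_{\mathsf H}\approx\|\Omega f\|\approx\|f\|_{\mathsf A}$. ∎

## 5. Necessity

Clearly (b) implies (c). To prove that (c) implies (a), we first bound $S_k$ from below on functions with a nonnegative component. The kernel of $S_k$ need not be positive.

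**Lemma 5.1.** *Let $F:X\to\mathbb C^m$ be bounded with bounded support. Let $\eta\in\mathbb C^m\setminus\{0\}$, and suppose $g=\langle F,\eta\rangle\ge0$. Then, for all $k$ and $x$,*
$$\frac{E_kg(x)}{|A_k(x)^{-1}\eta|}\lesssim\mathcal M(|VS_kF|)(x).$$

*Proof.* Let $N=N_0+D/\rho$. Let $i=k-n_1$, where the integer $n_1\geq 1$ is fixed below, and put $a=E_ig$. Choose $y$ that maximizes $a(y)(1+\delta^{-i}d(x,y))^{-N}$ up to a factor $2$. Then
$$a(y)\ge\tfrac12(1+\delta^{-i}d(x,y))^Na(x),\tag{5.1}$$
and $a(y')\le2K^N(1+\delta^{-i}d(y,y'))^Na(y)$ for all $y'$. Consequently, with constants independent of $n_1$,
$$G_i^{N+1}g(y)\approx G_i^{N+1}a(y)\lesssim a(y).\tag{5.2}$$

Let $R\in\mathcal Q_i$ contain $y$. Lemma 2.2 gives $\phi$ with $1_R\le\phi\le1_B$, where $B=B(y,C\delta^i)$, and with Hölder constant $\lesssim\delta^{-i\theta}$. For $j>k$, cancellation and (2.6) give
$$\begin{aligned}\Big|\int\phi\,\Delta_jg\,d\mu\Big|&=\Big|\iint(\phi(x')-\phi(y'))\Delta_j(x',y')g(y')\,d\mu(x')d\mu(y')\Big|\\&\lesssim\delta^{(j-i)\theta}\iint(1_B(x')+1_B(y'))G_j^{N+1}(x',y')g(y')\,d\mu(x')d\mu(y')\\&\lesssim\delta^{(j-i)\theta}\mu(R)a(y).\end{aligned}$$
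The last step uses $1_B\lesssim\mu(R)G_i^{N+1}(y,\cdot)$, (2.4) and (5.2).

Since $\int\phi g\,d\mu\ge\mu(R)a(y)$, we can fix $n_1$, independently of $g,k,x$, so that
$$\Big|\int\phi\,S_kg\,d\mu\Big|\ge\tfrac12\mu(R)a(y).$$
Thus $|S_kg(z)|\gtrsim a(y)$ for some $z\in B$. By (5.2), $G_k^{N+1}g(z)\lesssim a(y)$. Lemma 2.1 therefore gives a uniform $c>0$ such that, on $B'=B(z,c\delta^k)$,
$$|S_kg|\gtrsim a(y)\gtrsim\lambda^NE_kg(x),\qquad\text{where }\lambda=1+\delta^{-k}d(x,z).$$
Here we used (5.1) and $E_ig\gtrsim E_kg$.

By (1.1) and comparability, $|V^{-1}A_k(z)|\lesssim1$ on at least half of $B'$. On that half, (3.2) gives
$$|S_kg|=|\langle VS_kF,V^{-1}\eta\rangle|\lesssim\lambda^{N_0}|A_k(x)^{-1}\eta|\,|VS_kF|.$$
So $|VS_kF|\gtrsim\lambda^{D/\rho}E_kg(x)/|A_k(x)^{-1}\eta|$ on a subset of $B(x,C\lambda\delta^k)$ of relative measure $\gtrsim\lambda^{-D}$. The lemma follows. ∎

By Lemma 2.2, choose for each cube $P$ a function $\phi_P$ vanishing outside $P$, with $0\le\phi_P\lesssim1$, $\operatorname{avg}_P\phi_P=1$, and Hölder constant $\lesssim\delta^{-k_P\theta}$.

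**Lemma 5.2.** *Assume (c). Let $v_P\in\mathbb C^m$ vanish for all but finitely many cubes $P$. Put*
$$h_l=\sum_{P\in\mathcal Q_l}|A_Pv_P|1_P,\qquad f^{>k}=\sum_{k_P>k}\phi_Pv_P.$$
*Then $\|(|VS_kf^{>k}|)_k\|\lesssim\|h\|$.*

*Proof.* Let $v_l=\sum_{P\in\mathcal Q_l}1_Pv_P$, $f_l=\sum_{P\in\mathcal Q_l}\phi_Pv_P$ and $f=\sum_lf_l$. For every matrix $A$,
$$|A(f_l(x)-f_l(y))|\lesssim\min\{1,\delta^{-l}d(x,y)\}^\theta\big(|Av_l(x)|+|Av_l(y)|\big).\tag{5.3}$$
Take $A=A_k(x)$ with $d(x,y)<\delta^k$, and note that $|A_kv_l|\le w_k\Gamma_lh_l$. Lemma 4.1 then applies with $u=CJ(\Gamma h)$. By (c) and (3.4),
$$\|f\|_{\mathsf A}\lesssim\|f\|_{\mathsf H}\lesssim\|h\|.$$

Next take $A=A_l(x)$. By (3.2) and (2.2), $|Av_l(y)|\lesssim(1+\delta^{-l}d(x,y))^{N_0+D/\rho}h_l^*(x)$. So (5.3), cancellation and (2.6) give
$$|A_l\Delta_jf_l|\lesssim\delta^{(j-l)\theta}h_l^*\qquad(j>l).$$
Finally,
$$S_kf^{>k}=f^{>k}-\sum_{j>k}\Delta_jf+\sum_{l\le k<j}\Delta_jf_l.$$
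Hence $|VS_kf^{>k}|\lesssim(J(\Gamma h^*))_k+\sum_{j>k}|V\Delta_jf|$ a.e. Apply (3.4) and (2.1). ∎

**Proof that (c) implies (a).** Fix $n\ge2$, a residue class $\Lambda\subset\mathbb Z$ modulo $n$, and a unit vector $e\in\mathbb C^m$. For $i\in\Lambda$ and $i\le l\le i+n$ put $\xi_{i,l}=|A_l^{-1}A_ie|$, so that $\xi_{i,i}=1$. Define an operator on adapted sequences by
$$(Uh)_k=\xi_{i,k}^{-1}\sum_{l=k+1}^{i+n}E_k(\xi_{i,l}h_l)\qquad(i\in\Lambda,\ i\le k<i+n).$$

*Step 1: $\|Uh\|\lesssim\|h\|$, uniformly in $n$, $\Lambda$ and $e$.*

Let $h_P$ be the value of $h_{k_P}$ on $P$. By monotone convergence, we may assume that only finitely many $h_P$ are nonzero. Each cube $P$ has a unique ancestor $Q=\pi(P)$ with $k_Q\in\Lambda$ and $k_Q<k_P\le k_Q+n$. Put
$$\eta_Q=A_Qe,\qquad v_P=h_P\frac{A_P^{-2}\eta_Q}{|A_P^{-1}\eta_Q|},\qquad F_{Q,k}=\sum_{\pi(P)=Q,\ k_P>k}\phi_Pv_P.$$
Then $|A_Pv_P|=h_P$ and $\langle v_P,\eta_Q\rangle=h_P|A_P^{-1}\eta_Q|\ge0$. For $i\in\Lambda$, $x\in Q\in\mathcal Q_i$ and $i\le k<i+n$, Lemma 5.1 gives
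$$(Uh)_k(x)=\frac{E_k\langle F_{Q,k},\eta_Q\rangle(x)}{|A_k(x)^{-1}\eta_Q|}\lesssim\mathcal MZ_k(x),\qquad\text{where }Z_k=\max_Q|VS_kF_{Q,k}|.$$

Let $\epsilon_Q$ be independent random signs. Since $\max\{|a+a'|,|-a+a'|\}\ge|a|$ for all vectors $a,a'$,
$$Z_k^\rho\le2\,\mathbb E\Big|VS_k\sum_Q\epsilon_QF_{Q,k}\Big|^\rho.$$
Use Minkowski's inequality with the exponents $p/\rho,q/\rho>1$. Then apply Lemma 5.2 to the vectors $\epsilon_{\pi(P)}v_P$. This gives
$$\|Uh\|^\rho\lesssim\|Z\|^\rho\le2\,\mathbb E\Big\|\Big(\Big|VS_k\sum_Q\epsilon_QF_{Q,k}\Big|\Big)_k\Big\|^\rho\lesssim\|h\|^\rho.$$

*Step 2: apply $U$ twice.*

Suppose $h_l=0$ for $l\notin\Lambda$. For $i\in\Lambda$ and $i<l<i+n$ we have $\xi_{i,l}(Uh)_l=E_l(\xi_{i,i+n}h_{i+n})$. Therefore
$$(U^2h)_i\ge(n-1)E_i(\xi_{i,i+n}h_{i+n}).$$
Now $|A_iA_{i+n}^{-1}|\le\sum_e|A_{i+n}^{-1}A_ie|$, where $e$ runs over the standard basis. By Step 1,
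$$\|T_nh\|\le\frac{C}{n-1}\|h\|,$$
with $C$ independent of $n$ and $\Lambda$.

Fix $n$ with $C/(n-1)\le1/2$. The sequence $T_nh$ is again supported on $\Lambda$, so $\|T_{jn}h\|\le\|T_n^jh\|\le2^{-j}\|h\|$. Splitting an arbitrary adapted sequence into its $n$ residue classes gives $\tau_{jn}\le n^{1/\rho}2^{-j}$. This is less than $1$ for large $j$, and Theorem 1 is proved. ∎

## 6. Proof of Theorem 2, and examples

**The threshold.** Like $\tau_n$, the numbers $\kappa_n$ are finite and submultiplicative. By Fekete's lemma, $\sigma(W)$ exists and $\lim_n\tau_n^{1/n}=\inf_n\tau_n^{1/n}$.

The ratio $\tau_n/\kappa_n$ lies between the infimum and the supremum over $k$ of $L(\delta^{k+n})/L(\delta^k)$. For $L=L_{s,b}$ these quotients equal $\delta^{ns}(1+n)^{O(1)}$, uniformly in $k$. Hence
$$\inf_n\tau_n^{1/n}=\delta^{s-\sigma(W)}.$$
So (a) holds exactly when $s>\sigma(W)$.

**Formula (1.3).** For $Q\in\mathcal Q_k$, the value of $\mu(Q)^{1/p}(T_nh)_k$ on $Q$ is
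$$\sum_{P\in\mathcal Q_{k+n},\,P\subset Q}\Big(\frac{\mu(P)}{\mu(Q)}\Big)^{1-1/p}|A_QA_P^{-1}|\cdot\mu(P)^{1/p}h_P.$$
The norm of a linear functional on $\ell^p$ is the $\ell^{p'}$ norm of its coefficients. Summing over $Q$ and $k$ gives the upper bound in (1.3). Testing with a single $Q$ gives the lower bound.

**The bounds (1.4).** Let $W\in A_p$. If $P\subset Q$ and $k_P=k_Q+n$, doubling gives $\mu(Q)/\mu(P)\lesssim\delta^{-nD}$.

In case B, combine (1.3) with Lemma 3.1(iii). For $p\le1$ this gives $\kappa_n\lesssim\delta^{-nD(1/p-1)}$. For $p>1$ it gives $\kappa_n^{p'}\le\sup_Q\operatorname{avg}_Q(\Gamma'_{k_Q})^{p'}\lesssim1$.

In case F, the embedding $\ell^\rho\subset\ell^1$ gives, for adapted $h$,
$$(T_nh)_k\lesssim\delta^{-nD(1/\rho-1)}\Big(E_k\big((\Gamma_k')^\rho h_{k+n}^\rho\big)\Big)^{1/\rho}.$$
We claim that $(H_k)\mapsto(E_k((\Gamma_k')^\rho H_k))$ is bounded on $L^{p/\rho}(\ell^{q/\rho})$. For $p\le1$ this follows from $\Gamma_k'\lesssim1$ and the maximal inequality.

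For $p>1$, consider the adjoint $(H_k)\mapsto((\Gamma_k')^\rho E_kH_k)$ on $L^{(p/\rho)'}(\ell^{(q/\rho)'})$. The map $(H_k)\mapsto(E_kH_k)$ is bounded there by duality. Multiplication by $(\Gamma_k')^\rho$ is bounded on adapted sequences by Lemmas 3.1(iii) and 3.2, because $p'/\rho>(p/\rho)'$. This proves the claim.

Thus $\sigma^F_{p,q}(W)\le D(1/\rho-1)$. Letting $\rho\uparrow\min\{1,p,q\}$ completes the proof. ∎

The following examples show that each weakening of the hypotheses of [LYY] is strict. In all of them $0<s<\beta\wedge\gamma$.

**Example 1 (no lower bound).** On the cylinder $\mathbb R\times\mathbb T$ we have $D\ge2$, while $\mu(B(x,r))\approx r$ for large $r$. The lower bound assumed in [LYY] fails, but Theorems 1 and 2 apply.

**Example 2 (beyond $A_p$).** On $\mathbb R^D$ let $W=|x|^aI_m$ with $a>-D$. Then $W\in A_{p,\infty}$, and $A_k(x)$ is comparable to $(\delta^k+|x|)^{a/p}I_m$.

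For $x\in Q\in\mathcal Q_k$, the quantity $|A_QA_{k+n}(x)^{-1}|$ is comparable to $1$ if $\operatorname{dist}(0,Q)\ge\delta^k$. Otherwise it is comparable to $(\delta^n+\delta^{-k}|x|)^{-a/p}$. Inserting this in (1.3) gives
$$\sigma_p^B(W)=\max\Big\{0,\ \frac Dp-D,\ \frac{D+a}{p}-D\Big\}.$$
So $\dot N^{s,b}_{p,q}(W)=\dot B^{s,b}_{p,q}(W)$ exactly when $p>D/(D+s)$ and $a<D(p-1)+sp$. For $p>1$, the $A_p$ condition allows only $a<D(p-1)$.

**Example 3 (a larger range within $A_p$).** Let $X=\mathbb R$, $d\mu=|x|^a\,dx$ and $W=|x|^{-a}I_m$, with $a>0$ and $p<1$. Then $W\in A_p$ with respect to $\mu$, and $D\ge1+a$.

Put $r_P=\delta^{k_P}+|z_P|$. The entries in (1.3) are comparable to $\delta^{n(1-1/p)}(r_P/r_Q)^a$, so $\sigma_p^B(W)=1/p-1$. Hence the characterization holds exactly for $p>1/(1+s)$. The condition $p>D/(D+s)$ would require $p>(1+a)/(1+a+s)$.
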